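\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newcommand{\ball}[2]{\mathcal{B}_{#2}(#1)}
\newcommand{\D}{\,d}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\domain}{\mathcal{D}}
\newcommand{\real}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}

\begin{document}

\noindent{\large\textbf{A Short Proof of the Absence of Bound States
in a Magnetic Waveguide with a Small Neumann Window}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a planar Dirichlet strip with a Neumann window, placed in
a compactly supported magnetic field or in an Aharonov--Bohm field.
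Borisov, Ekholm and Kova\v r\'{\i}k gave an explicit window length
below which this system has no bound states. We prove their result,
with the same constants, by integrating the covariant derivative along
two segments and one loop. The proof needs neither a Hardy inequality
nor an auxiliary spectral problem, and it gives a simpler and less
restrictive condition on the window.
\end{abstract}

\section{Introduction}

A Neumann window of any length in the boundary of a Dirichlet strip
creates an eigenvalue of the Laplacian below the essential spectrum
\cite{BGRS,ESTV}. A magnetic field counteracts this effect. The main
result of Borisov, Ekholm and Kova\v r\'{\i}k
\cite[Theorems 2.2 and 2.3]{BEK} says that, in a localised field, no
eigenvalue appears until the window exceeds an explicit length.

Their proof rests on the magnetic Hardy inequality of Ekholm and
Kova\v r\'{\i}k \cite{EK}. That inequality is obtained from the
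Laptev--Weidl bound on circles \cite{LW} by three successive cut-off
arguments, which lead to a disc, to a rectangle and to the strip. In
\cite{BEK} it is adapted to the window and used to pass to a
one-dimensional Schr\"odinger operator, whose positivity is then
proved separately. Briet and Hammedi \cite{BH} later followed the same
scheme for twisted tubes. Another approach to the Hardy inequality is
due to Krej\v ci\v r\'{\i}k and Raymond \cite{KR}; their constant is
expressed through an auxiliary eigenvalue rather than through the flux.

In this paper we bypass the Hardy inequality. It suffices to control a
function in the rectangle above the window, and we do so pointwise.
From a point of this rectangle we move horizontally, then vertically,
and then once around a loop with non-integer flux. The fundamental
theorem of calculus along this ``lasso'' bounds the value of the
function by its covariant derivative. Choosing the loop by averaging
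and applying the Cauchy--Schwarz inequality completes the proof, for
both kinds of field at once.

The ingredients are familiar. The substitution $u=v\sin x_2$ is used
in \cite{EK}. The idea of exploiting the flux through a family of
loops comes from \cite{LW}; loops other than circles are used by
Colbois and Savo \cite{CS}. A one-dimensional relative of our estimate
is the Hardy inequality of Ekholm, Frank and Kova\v r\'{\i}k for a
half-line attached to a magnetic loop \cite[Sec.~4]{EFK}.

Section 2 contains the setting and the statements. In Section 3 we
check the one fact about the essential spectrum that we need.
The absence of eigenvalues is proved in Sections 4.1--4.3, and in
Section 4.4 we recover the constants of \cite{BEK}.

\section{The problem and the main results}

Let $\Om=\real\times(0,\pi)$ and $l>0$. The window is
$\gamma=(-l,l)\times\{0\}$, and
$\Gamma=\p\Om\setminus\overline\gamma$. We divide the strip into
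\[
W=\{x\in\Om:|x_1|\le l\},\qquad \Om_\pm=\{x\in\Om:\pm x_1>l\}.
\]
Two kinds of real vector potential $A=(a_1,a_2)$ are considered. For a
\emph{smooth compactly supported field}, $A$ and $B=\curl A$ belong to
$C^1(\overline\Om)$, and $B$ vanishes for large $|x_1|$. For the
\emph{Aharonov--Bohm field} with pole $p\in\Om$ and flux $2\pi\Phi$,
\[
A(x)=\Phi\,|x-p|^{-2}\,(p_2-x_2,\;x_1-p_1).
\]
We write $\nabla_A=\nabla+\ii A$, and $\|\cdot\|$ is the norm of
$L^2(\Om)$. Let $M_0=(-\ii\nabla+A)^2$ act on the functions
$u\in C^\infty(\overline\Om)$ that satisfy $(-\ii\p_2+a_2)u=0$ on
$\gamma$ and vanish near $\Gamma$, near infinity and near the pole, if
there is one. We study the Friedrichs extension $M$ of $M_0$.

Let $\ball pR\subset\Om$ be an open ball, so that $R\le\pi/2$. In the
Aharonov--Bohm case it is centred at the pole. Put
\[
\Phi_p(r)=\frac1{2\pi}\oint_{\p\ball pr}A\cdot dx,\qquad
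\mu(r)=\dist(\Phi_p(r),\mathbb Z),\qquad
s=\cos\Big(\Big|p_2-\frac\pi2\Big|+R\Big).
\]
Thus $s$ is the infimum of $\sin x_2$ over the ball. For a smooth
field $2\pi\Phi_p(r)$ is the integral of $B$ over $\ball pr$. For the
Aharonov--Bohm field $\mu=\dist(\Phi,\mathbb Z)$ is a constant.

We prove the following criterion.

\begin{theorem}\label{main}
Assume that either
\begin{enumerate}
\item[(a)] the field is smooth and compactly supported, $\ball pR$
lies in $\Om_-$ or in $\Om_+$, and $\beta:=s^2\int_0^R\mu(r)^2\D r$;
or
\item[(b)] the field is the Aharonov--Bohm one, $|p_1|>l$, and
$\beta:=s^2\mu^2(R/2-2l)$.
\end{enumerate}
If $\beta>0$ and
\begin{equation}\label{crit}
l\,\Big(4|p_1|+\pi+\frac{2\pi^2}{\beta}\Big)\le1,
\end{equation}
then $\sigma(M)=[1,+\infty)$. In particular, $M$ has no discrete
spectrum.
\end{theorem}

To state the theorems of \cite{BEK} we recall their constant
$c=c(p,R)$, which plays no role before Section 4.4. Let
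\[
c_3=\pi^2\min\{p_2^{-2},(\pi-p_2)^{-2}\}-1\in(0,3].
\]
For the Aharonov--Bohm field,
\begin{equation}\label{cab}
c=\frac{R^2\mu^2c_3s^2}
{8\big(2\mu^2R^2c_3+(8\mu^2+8+c_3)(9R^2+16\pi^2)\big)}.
\end{equation}
For a smooth field, $c=0$ if $\Phi_p\equiv0$ on $[0,R]$ or if $s=0$.
Otherwise consider $f(r)=\mu(r)/r$, a Lipschitz function on $[0,R]$
with $f(0)=0$. Let $1/\mu_0=f(r_0)$ be its maximum, and let
$\nu_0=2.404\ldots$ be the first positive zero of the Bessel function
$J_0$. Then\footnote{We follow the numbering of the arXiv version of
\cite{BEK}. There the labels $c_4$ and $c_5$ are interchanged by a
misprint, so that $c_5$ is defined in terms of itself. Formula
\eqref{csm} agrees with the proof of \cite[Theorem 3.1]{EK}, from which
the constants are taken.}
\begin{equation}\label{csm}
\begin{gathered}
c=\frac1{16+c_1c_2},\qquad c_1=\frac{64+4R^2}{R^4},\qquad
c_2=\frac{2R^2c_3c_4+4c_4+4R^2}{c_3s^2},\\
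c_4=\max\{2\mu_0^2+4c_5^2c_6\mu_0^4,\;c_6\},\qquad
c_5=\|f'\|_{L^\infty(0,R)},\\
c_6=4\max\Big\{\frac{r_0^2}{\nu_0^2},\;
\frac{2R^3-3R^2r_0+r_0^3}{6r_0}\Big\}.
\end{gathered}
\end{equation}
In both cases set
\[
\kappa(p,R)=\min\Big\{\pi c,\ \frac{\pi}{4\ln2+\pi|p_1|}\Big\}.
\]

\begin{theorem}[{\cite[Theorem 2.2]{BEK}}]\label{smooth}
Let the field be smooth and compactly supported. Let
$\ball{p_\pm}{R_\pm}\subset\Om_\pm$ be balls such that
$\Phi_{p_\pm}\not\equiv0$ on $[0,R_\pm]$ for at least one sign. If
\[
l\le\tfrac1{12}\big(\kappa(p_-,R_-)+\kappa(p_+,R_+)\big),
\]
then $M$ has no discrete spectrum.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{BEK}}]\label{ab}
For the Aharonov--Bohm field with $p_1<-l$, the operator $M$ has no
discrete spectrum if $l<\kappa(p,R)/6$.
\end{theorem}

\section{The essential spectrum}

We need only the easy inclusion, which is given by the usual Weyl
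sequence.

\begin{lemma}\label{weyl}
For every $l$ we have $[1,+\infty)\subset\sigma(M)$.
\end{lemma}

\begin{proof}
On a half-strip $\{x_1\ge b\}$ with $b$ large, $\curl A=0$, so
$A=\nabla h$ there with $h\in C^2$. Take $k\in\real$ and
$0\ne\chi\in C_0^\infty(1,2)$, and for large $n$ put
\[
u_n(x)=\chi(x_1/n)\,e^{\ii kx_1-\ii h(x)}\sin x_2 .
\]
This function belongs to $H^1_0$ of a rectangle on which $A$ is
bounded, hence to the form domain of $M$. By Green's formula it
belongs to $\domain(M_0^*)$. Therefore $u_n\in\domain(M)$, and
differentiation gives $\|(M-1-k^2)u_n\|=O(1/n)\|u_n\|$.
\end{proof}

\section{Absence of the discrete spectrum}

The Friedrichs extension preserves lower bounds. By Lemma~\ref{weyl},
Theorem~\ref{main} therefore reduces to the inequality
$\|\nabla_Au\|\ge\|u\|$ for $u\in\domain(M_0)$. We fix such a function
$u$. The reflection $x_1\mapsto-x_1$ changes the sign of the fluxes
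and preserves $\mu$, so we may assume that $p_1<-l$.

\subsection{Reduction to the window}

Put $v=u/\sin x_2$ and define $G=(G_1,G_2)$ by
\[
G_1=\sin x_2\,(\p_1+\ii a_1)v,\qquad
G_2=\begin{cases}
\sin x_2\,(\p_2+\ii a_2)v&\text{in }\Om\setminus W,\\
0&\text{in }W.
\end{cases}
\]
Then $G_1=(\p_1+\ii a_1)u$. For $|x_1|>l$ the function $u(x_1,\cdot)$
has compact support in $(0,\pi)$, and
\[
|G_2|^2=|(\p_2+\ii a_2)u-u\cot x_2|^2
=|(\p_2+\ii a_2)u|^2-|u|^2-\p_2\big(|u|^2\cot x_2\big).
\]
Integrating this identity over $\Om\setminus W$, we get
\begin{equation}\label{gs}
\|\nabla_Au\|^2-\|u\|^2\ge\|G\|^2-\int_W|u|^2\D x .
\end{equation}
It remains to show that $\int_W|u|^2\D x\le\|G\|^2$.

\subsection{An estimate along a lasso}

We use the following loops $C_r$, $r\in I$, centred at $p$.
\begin{enumerate}
\item[(a)] For a smooth field, $C_r$ is the circle of radius $r$, and
$I=(0,R)$.
\item[(b)] For the Aharonov--Bohm field, $C_r$ is the boundary of the
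square $p+[-r,r]^2$, and $I=\{r\in(0,R/2):|p_1+r|>l\}$.
\end{enumerate}
In both cases $C_r$ lies in $\ball pR$, has length at most $4\pi$,
encloses the flux $2\pi\Phi_p(r)$, and passes through the point
$(p_1+r,p_2)\notin W$. It can meet $W$ only along horizontal segments.
This last property is the reason for taking squares in case (b), where
the ball may overlap $W$. In that case $I$ has measure at least
$R/2-2l$, so in both cases
\begin{equation}\label{beta}
\int_Is^2\mu(r)^2\D r\ge\beta .
\end{equation}
Integrals over curves below are taken with respect to arc length.

\begin{lemma}\label{lasso}
Let $r\in I$, $\mu(r)>0$ and $\tau=p_1+r$. Then for every $x\in W$
\begin{equation}\label{key}
|u(x)|\le\Big|\int_\tau^{x_1}|G_1(t,x_2)|\D t\Big|
+\frac1s\int_0^\pi|G_2(\tau,t)|\D t
+\frac1{4s\mu(r)}\int_{C_r}|G| .
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be a piecewise smooth curve in $\Om$ from $y$ to $z$, with
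unit tangent $T$, which avoids the pole if there is one. If $\theta$
is a primitive of $A\cdot T$ along $C$, then the derivative of
$e^{\ii\theta}v$ along $C$ is $e^{\ii\theta}\,T\cdot\nabla_Av$. Hence
\begin{equation}\label{ftc}
\big|e^{\ii\int_CA\cdot T}\,v(z)-v(y)\big|\le\int_C|T\cdot\nabla_Av| .
\end{equation}
We apply this to three curves. Each is horizontal wherever it meets
$W$, so on each of them $T\cdot\nabla_Av=T\cdot G/\sin x_2$.

On the horizontal segment from $(\tau,x_2)$ to $x$ the factor
$\sin x_2$ is constant, and so
\[
|u(x)|\le|u(\tau,x_2)|+\Big|\int_\tau^{x_1}|G_1(t,x_2)|\D t\Big| .
\]
Next take the vertical segment from $(\tau,p_2)$ to $(\tau,x_2)$. For
$t$ between $p_2$ and $x_2$, concavity gives
$\sin t\ge\min\{\sin p_2,\sin x_2\}\ge s\sin x_2$. Therefore
\[
|u(\tau,x_2)|=\sin x_2\,|v(\tau,x_2)|
\le|v(\tau,p_2)|+\frac1s\int_0^\pi|G_2(\tau,t)|\D t .
\]
Finally take the loop $C_r$, with $y=z=(\tau,p_2)$. Since
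$|e^{2\pi\ii\Phi_p(r)}-1|=2\sin(\pi\mu(r))\ge4\mu(r)$, we obtain
\[
4\mu(r)\,|v(\tau,p_2)|\le\frac1s\int_{C_r}|G| .
\]
These three inequalities give \eqref{key}.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}

Put
\[
E(r)=\int_0^\pi|G_2(p_1+r,t)|^2\D t+\int_{C_r}|G|^2,\qquad
N=\|G_2\|^2+\|G\|^2 .
\]
By Fubini's theorem, $\int_IE(r)\D r\le N$. In view of \eqref{beta}
there is an $r\in I$ with $\mu(r)>0$ and
$E(r)\le s^2\mu(r)^2N/\beta$. We use this $r$ in Lemma~\ref{lasso}.

Recall that $C_r$ has length at most $4\pi$ and that $\mu(r)\le1/2$.
By the Cauchy--Schwarz inequality, the square of the sum of the last
two terms in \eqref{key} is at most
\[
\frac1{s^2}\Big(\pi+\frac{4\pi}{16\mu(r)^2}\Big)E(r)
\le\frac{\pi E(r)}{2s^2\mu(r)^2}\le\frac{\pi N}{2\beta}.
\]
The first term in \eqref{key}, as a function of $x_2$, has
$L^2(0,\pi)$ norm at most $|x_1-\tau|^{1/2}\|G_1\|$. Since
$\|G_1\|^2+N=2\|G\|^2$, it follows that for $|x_1|\le l$
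\begin{align*}
\int_0^\pi|u(x)|^2\D x_2
&\le\Big(|x_1-\tau|^{1/2}\|G_1\|
+\frac{\pi}{\sqrt{2\beta}}\,N^{1/2}\Big)^2\\
&\le2\Big(|x_1-\tau|+\frac{\pi^2}{2\beta}\Big)\|G\|^2 .
\end{align*}
As $|\tau|>l$, the mean of $|x_1-\tau|$ over $(-l,l)$ equals $|\tau|$.
Moreover $|\tau|\le|p_1|$ in case (a), and $|\tau|\le|p_1|+\pi/4$ in
case (b). Integrating in $x_1$ and using \eqref{crit}, we find
\[
\int_W|u|^2\D x\le l\,\Big(4|p_1|+\pi+\frac{2\pi^2}\beta\Big)\|G\|^2
\le\|G\|^2 .
\]
Together with \eqref{gs}, this proves the theorem. \qed

\subsection{The proofs of Theorems~\ref{smooth} and~\ref{ab}}

Only a comparison of constants is left. In Theorem~\ref{smooth} keep
the ball with the larger $\kappa$ and discard the other. In both
theorems we then have $0<l\le\kappa(p,R)/6$, and in particular $c>0$.
We claim that
\begin{equation}\label{compare}
\beta\ge32c .
\end{equation}
Granting this, and using $\pi^2<16\ln2$ and $\pi^3<32$, we get
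\[
l\,(4|p_1|+\pi)\le\frac16\cdot
\frac{4\pi|p_1|+\pi^2}{\pi|p_1|+4\ln2}<\frac23,
\qquad
\frac{2\pi^2l}{\beta}\le\frac{2\pi^2}{32c}\cdot\frac{\pi c}6<\frac13 .
\]
So \eqref{crit} holds and Theorem~\ref{main} applies. We now check
\eqref{compare}.

\medskip\noindent\emph{The Aharonov--Bohm field.}
The denominator in \eqref{cab} exceeds $128\pi^2c_3$, so
$c\le R\mu^2s^2/128$. Hence $l\le c\le R/8$, and
$\beta\ge s^2\mu^2R/4\ge32c$.

\medskip\noindent\emph{A smooth field.}
The function $f$ has Lipschitz constant $c_5$, with $f(0)=0$ and
$f(r_0)=1/\mu_0$. Thus $\delta:=1/(\mu_0c_5)\le r_0$. At the point
$r=r_0-(1-t)\delta$, $0\le t\le1$, we have $r\ge tr_0$ and
$f(r)\ge t/\mu_0$, whence $\mu(r)\ge t^2r_0/\mu_0$. Consequently
$\beta\ge s^2\delta r_0^2/(5\mu_0^2)$. Also
$c_4\ge4c_5^2c_6\mu_0^4=4c_6\mu_0^2/\delta^2$ and $\nu_0^2<6$. Therefore
\[
\frac{c_4\beta}{s^2}\ge\frac45\,c_6r_0
\ge\frac8{15}\max\{r_0^3,\;2R^3-3R^2r_0+r_0^3\}
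\ge\frac8{15}\Big(\frac{2R}3\Big)^3\ge\frac{5R^3}{32}.
\]
Here we used that the two entries of the maximum are respectively
increasing and decreasing in $r_0\in[0,R]$, and agree at $r_0=2R/3$.
On the other hand, $c_3\le3$ and $2R^2+\frac43\ge\frac{16}5R$, so
\[
\frac\beta c\ge c_1c_2\beta
\ge\frac{64}{R^4}\Big(2R^2+\frac43\Big)\frac{c_4\beta}{s^2}
\ge\frac{64}{R^4}\cdot\frac{16R}5\cdot\frac{5R^3}{32}=32 .
\]
This proves \eqref{compare}, and with it both theorems. \qed

\begin{remark}
We did not need the equality $\sigma_{\rm ess}(M)=[1,+\infty)$ for
arbitrary $l$ \cite[Theorem 2.1]{BEK}, but it also follows from
Lemma~\ref{weyl} and \eqref{gs}. Let $u_n$ be a normalised singular
sequence for $\lambda\in\sigma_{\rm ess}(M)$. By Rellich's theorem,
$u_n\to0$ locally in $L^2$ away from the pole, if there is one. By the
diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$, the functions
$|u_n|$ are bounded in $H^1(\Om)$, hence in $L^4(W)$. Thus
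$\int_W|u_n|^2\D x\to0$. By \eqref{gs} and closure,
$\|\nabla_Au_n\|^2\ge1-\int_W|u_n|^2\D x$, and so $\lambda\ge1$.
\end{remark}

\end{document}
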